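\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{A ladder argument for the extended Iwatsuka model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tu\v{s}ek's theorem on the absolute continuity of
two-dimensional Hamiltonians whose magnetic and electric fields depend on one
coordinate only. The band functions are estimated by induction on their index,
using a factorization of the fiber operators and one pointwise inequality. The
same argument works under weaker hypotheses, as we illustrate on a thin quantum
layer.
\end{abstract}

\maketitle

\section{Introduction}

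Let a charged particle move in the $xy$-plane under a magnetic field $B(x)$ and
an electric potential $W(x)$, where $B,W\in L^\infty(\R;\R)$. In suitable units
its Hamiltonian is
\begin{equation}\label{eq:H}
 H=-\partial_x^2+(-i\partial_y+A(x))^2+W(x),\qquad A(x)=\int_0^xB(t)\,\dd t .
\end{equation}
This expression is essentially selfadjoint on $C_0^\infty(\R^2)$ \cite{LS}, and
$H$ denotes its closure in $L^2(\R^2)$.

For $W=0$, one expects every non-constant $B$ to make $H$ purely absolutely
continuous \cite[Sec.~6.5]{CFKS}. A.~Iwatsuka \cite{Iw85} confirmed this for
smooth, bounded, uniformly positive fields whose ranges near $+\infty$ and near
$-\infty$ are separated, and for some fields that are constant outside a compact
set. Other sufficient conditions can be found in \cite{MP,EK,EKT,Ma}. We are
concerned with the result of M.~Tu\v{s}ek, who admitted an electric potential
and removed the smoothness assumption. For $f\in L^\infty(\R;\R)$, write
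\[
 \underline f_\pm=\operatorname*{ess\,lim\,inf}_{x\to\pm\infty}f(x),\qquad
 \overline f_\pm=\operatorname*{ess\,lim\,sup}_{x\to\pm\infty}f(x).
\]

\begin{theorem}[{\cite[Theorem 1.1]{Tu}}]\label{thm:main}
Let $B,W\in L^\infty(\R;\R)$. The operator $H$ is purely absolutely continuous if
\begin{equation}\label{eq:c1}
 \underline B_\pm>0,\qquad \underline B_+\ge\overline B_-,\qquad
 \overline W_--\underline W_+<\underline B_+-\overline B_-,
\end{equation}
or if
\begin{equation}\label{eq:c2}
 \underline B_+>0,\qquad \overline B_-<0,
\end{equation}
or if one of these conditions holds with the indices $+$ and $-$ exchanged.
\end{theorem}

Our aim is a simpler proof. At no extra cost it gives the following statement,
which contains Theorem~\ref{thm:main} up to a reflection of the plane.

\begin{theorem}\label{thm:gen}
Let $B,W\in L^\infty(\R;\R)$. The operator $H$ is purely absolutely continuous in
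each of the following cases:
\begin{enumerate}
 \item[(a)] $A(x)\to+\infty$ as $|x|\to\infty$;
 \item[(b)] $A(x)\to\pm\infty$ as $x\to\pm\infty$, $\ \overline B_-\le\underline B_+$,
 and $\ \overline{(B+W)}_-<\underline{(B+W)}_+$.
\end{enumerate}
\end{theorem}

As in \cite{Iw85,Tu}, we decompose $H$ into one-dimensional fibers $H[\xi]$ and
show that none of their eigenvalues is constant in $\xi$. The decomposition and
case (a) are standard, and the difficulty lies in case (b). The established
approach is to locate the zero of $\xi+A$ for large $|\xi|$ and to approximate
$H[\xi]$ near it by harmonic oscillators. Iwatsuka controls the error by
estimates on eigenfunctions. Tu\v{s}ek constructs four piecewise quadratic
comparison potentials and proves an abstract theorem on norm-resolvent
convergence; his paper also contains a referee's proof of that theorem by
collective compactness. For fields with power-like behaviour, Raymond and Royer
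\cite{RR} use Agmon estimates, and for a three-dimensional analogue Yafaev
\cite{Ya} uses cut-off functions.

We do not approximate the fibers at all. Instead we write $H[\xi]=P+(B+W)$, where
$P$ factorizes into two first-order operators, and combine two observations.
First, the lowest eigenvalue of $P$ is zero, and its $(n+1)$th eigenvalue is
exactly the $n$th eigenvalue of $P+2B$. Second, for large $|\xi|$, the values of
a bounded potential away from one end of the line are absorbed by an arbitrarily
small multiple of $(\xi+A)^2$. The required bounds follow by induction on $n$.
No model operator, convergence of operators or localization of eigenfunctions is
needed.

The first observation is classical. It is the commutation method of Darboux and
Crum \cite{Cr,De} applied to the fibers of the Pauli operator, and the zero mode
is that of Aharonov and Casher \cite{AC}. The corresponding ladder in two
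dimensions was used to find the essential spectrum for asymptotically constant
fields \cite{Iw83,Sh}, and related intertwinings give eigenvalue bounds for
one-dimensional diffusions \cite{BJ}. What we add is its combination with the
second observation, which to our knowledge has not been used for this problem.

Section~\ref{sec:ac} contains the whole proof. In Section~\ref{sec:ex} we apply
Theorem~\ref{thm:gen} to a quantum layer that Theorem~\ref{thm:main} does not
cover.

\section{Absolute continuity of the Hamiltonian}\label{sec:ac}

\subsection{Direct integral decomposition}\label{sec:fib}

This subsection recalls standard material; compare \cite{Iw85} and
\cite[Sec.~2]{RR}. We assume only that $|A(x)|\to\infty$ as $|x|\to\infty$. For
$\xi\in\R$ put
\[
 a=\xi+A,\qquad T[\xi]=-d_x^2+a^2,\qquad H[\xi]=T[\xi]+W .
\]
A Schr\"odinger operator with a continuous non-negative potential is essentially
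selfadjoint on $C_0^\infty$ \cite[Theorem X.28]{RS2}, and its resolvent is
compact if the potential tends to infinity \cite[Theorem XIII.67]{RS4}. Thus the
closure, again denoted by $T[\xi]$, has compact resolvent and the maximal domain
\begin{equation}\label{eq:dom}
 \mathcal D=\{u\in L^2(\R)\cap H^2_{\mathrm{loc}}(\R):\ -u''+a^2u\in L^2(\R)\}.
\end{equation}
Approximation by functions from $C_0^\infty(\R)$ gives
\begin{equation}\label{eq:form}
 \|u'\|^2+\|au\|^2=\langle u,T[\xi]u\rangle<\infty\qquad(u\in\mathcal D).
\end{equation}

For $U\in L^\infty(\R;\R)$, the operator $S=T[\xi]+U$ is selfadjoint on
$\mathcal D$ and has compact resolvent. Its eigenvalues are simple: the Wronskian
of two eigenfunctions with the same eigenvalue is constant, and it is integrable
by \eqref{eq:form}, so it vanishes. We denote them by
$\lambda_1(S)<\lambda_2(S)<\cdots$.

By \eqref{eq:form}, $\|Au\|^2\le\|u\|\,\|T[0]u\|$, so $A$ has relative bound zero
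with respect to $T[0]$. Hence $H[\xi]=T[0]+W+2\xi A+\xi^2$ is an analytic family
of type (A). Isolated simple eigenvalues of such a family are analytic
\cite[Theorem XII.8]{RS4}, so each \emph{band function}
\[
 E_n(\xi)=\lambda_n(H[\xi]),\qquad n\in\N=\{1,2,\dots\},
\]
is real analytic on $\R$. The Fourier transform in $y$ turns the restriction of
$H$ to $C_0^\infty(\R^2)$ into a restriction of the selfadjoint operator
$\int_\R^\oplus H[\xi]\,\dd\xi$. By essential selfadjointness, it turns $H$ into
this direct integral.

It follows that \emph{$H$ is purely absolutely continuous if no $E_n$ is
constant} (cf.\ \cite[Theorem XIII.86]{RS4}). Indeed, the critical points of each
$E_n$ are then isolated, so $\bigcup_nE_n^{-1}(N)$ is a null set for every Borel
null set $N\subset\R$. The spectral projection $\chi_N(H[\xi])$ therefore
vanishes for almost every $\xi$, and so $\chi_N(H)=0$.

\subsection{Two auxiliary results}

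In this subsection we assume that
\begin{equation}\label{eq:A}
 A(x)\to\pm\infty\quad\text{as }x\to\pm\infty,
\end{equation}
and we put $P=P[\xi]=T[\xi]-B$.

\subsubsection{The ladder}

\begin{lemma}\label{lem:ladder}
For all $\xi\in\R$ and $n\in\N$,
\[
 \lambda_1(P)=0,\qquad \lambda_{n+1}(P)=\lambda_n(P+2B).
\]
\end{lemma}

\begin{proof}
Let $Q_\pm=\pm d_x+a$. Since $a$ is Lipschitz and $a'=B$, we have on
$H^2_{\mathrm{loc}}(\R)$
\[
 P=Q_-Q_+,\qquad P+2B=Q_+Q_- .
\]
By \eqref{eq:form}, $Q_\pm$ map $\mathcal D$ into $L^2(\R)$, and the identities
$\langle u,Pu\rangle=\|Q_+u\|^2$ and $\langle u,(P+2B)u\rangle=\|Q_-u\|^2$ extend
from $C_0^\infty(\R)$ to $\mathcal D$. In particular, both operators are
non-negative. The solutions of $Q_\pm u=0$ are the multiples of
$\exp(\mp\int_0^xa)$. By \eqref{eq:A}, this function is square integrable for the
upper sign and not for the lower one. In view of \eqref{eq:dom}, zero is an
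eigenvalue of $P$ but not of $P+2B$.

Let $u$ be an eigenfunction of $P$ with eigenvalue $\lambda>0$, and put
$v=Q_+u\in L^2(\R)$. Then $Q_-v=\lambda u$, which shows that $v\ne0$, that
$v\in H^2_{\mathrm{loc}}(\R)$, and that $Q_+Q_-v=\lambda v$. By \eqref{eq:dom},
$v$ is an eigenfunction of $P+2B$. Exchanging $Q_+$ and $Q_-$ gives the converse.
So the two operators have the same positive eigenvalues, and all of these are
simple.
\end{proof}

\subsubsection{Estimate on a bounded potential}

\begin{lemma}\label{lem:absorb}
For all $U\in L^\infty(\R;\R)$ and $n\in\N$,
\begin{align*}
 \limsup_{\xi\to+\infty}\lambda_n(P+U)&\le\limsup_{\xi\to+\infty}\lambda_n(P)+\overline U_-,\\
 \liminf_{\xi\to-\infty}\lambda_n(P+U)&\ge\liminf_{\xi\to-\infty}\lambda_n(P)+\underline U_+.
\end{align*}
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and choose $x_0$ such that
$U\le\overline U_-+\varepsilon$ a.e.\ on $(-\infty,x_0)$. On $[x_0,+\infty)$ the
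function $A$ is bounded below, so $\varepsilon a^2\ge2\|U\|_\infty$ there once
$\xi$ is large enough. For such $\xi$,
\[
 U\le\overline U_-+\varepsilon+\varepsilon a^2\qquad\text{a.e.\ on }\R .
\]
By \eqref{eq:form}, $a^2\le P+\|B\|_\infty$ in the sense of forms. With
$C=1+\|B\|_\infty$ we obtain
\[
 P+U\le(1+\varepsilon)P+\overline U_-+C\varepsilon .
\]
Likewise, $A$ is bounded above on every left half-line. Hence
$U\ge\underline U_+-\varepsilon-\varepsilon a^2$ a.e.\ on $\R$ for all
sufficiently negative $\xi$, and then
\[
 P+U\ge(1-\varepsilon)P+\underline U_+-C\varepsilon .
\]
By the minimax principle, both inequalities pass to the $n$th eigenvalues. Let
$\xi\to+\infty$ in the first and $\xi\to-\infty$ in the second, and then let
$\varepsilon\to0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Subsection~\ref{sec:fib}, it suffices to show that no $E_n$ is constant. In
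case (a), $E_n(\xi)\ge(\xi+\min A)^2-\|W\|_\infty$ for $\xi\ge-\min A$, so $E_n$
is unbounded.

In case (b), Lemma~\ref{lem:ladder} and Lemma~\ref{lem:absorb} with $U=2B$ give,
by induction on $n$,
\[
 \limsup_{\xi\to+\infty}\lambda_n(P)\le2(n-1)\overline B_-,\qquad
 \liminf_{\xi\to-\infty}\lambda_n(P)\ge2(n-1)\underline B_+ .
\]
Since $H[\xi]=P+(B+W)$, Lemma~\ref{lem:absorb} with $U=B+W$ now yields
\begin{align*}
 \limsup_{\xi\to+\infty}E_n(\xi)&\le2(n-1)\overline B_-+\overline{(B+W)}_-\\
 &<2(n-1)\underline B_++\underline{(B+W)}_+\le\liminf_{\xi\to-\infty}E_n(\xi).
 \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:c2} implies (a). Condition \eqref{eq:c1} implies (b), because
$\underline B_\pm>0$ gives \eqref{eq:A} and
\[
 \overline{(B+W)}_-\le\overline B_-+\overline W_-
 <\underline B_++\underline W_+\le\underline{(B+W)}_+ .
\]
Finally, the reflection $(x,y)\mapsto(-x,-y)$ makes $H$ unitarily equivalent to
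the operator \eqref{eq:H} built from $B(-x)$ and $W(-x)$, and this exchanges the
indices $+$ and $-$.
\end{proof}

\begin{remark}
The strict inequalities involving $W$ in {\rm(b)} and in \eqref{eq:c1} cannot be
relaxed. Let $B$ have limits $0<B_-\le B_+$ at $\mp\infty$, respectively, and
take $W=-B$. Both inequalities become equalities, while $E_1\equiv0$ by
Lemma~\ref{lem:ladder}. Thus zero is an eigenvalue of $H$.
\end{remark}

\section{Example: a thin layer asymptotically parallel to the field}\label{sec:ex}

Take a smooth curve $s\mapsto(x(s),z(s))$, parametrized by arc length, with
$x(0)=0$ and bounded curvature $\kappa$, and translate it along the $y$-axis. A
thin layer around the resulting surface, placed in the field $(0,0,B_0)$ with
$B_0>0$, has the effective Hamiltonian
\[
 h_{\mathrm{eff}}=-\partial_s^2+(-i\partial_y+B_0x(s))^2-\tfrac14\kappa(s)^2 ;
\]
see \cite{KRT} and \cite[Sec.~3]{Tu}. This is \eqref{eq:H} with $B=B_0\dot x$ and
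$W=-\kappa^2/4$.

Suppose that $\kappa(s)\to0$ as $|s|\to\infty$, that $\dot x(s)\to\alpha>0$ as
$s\to+\infty$, and that $\dot x(s)\to0$ and $x(s)\to-\infty$ as $s\to-\infty$.
For instance, one may take $x(s)=\mathrm{const}-|s|^{1/2}$ for $s\le-1$. One end
of the layer then becomes parallel to the field. Theorem~\ref{thm:main} does not
apply, since $\underline B_-=\overline B_-=0$. However, condition (b) of
Theorem~\ref{thm:gen} holds, so $h_{\mathrm{eff}}$ is purely absolutely
continuous.

\begin{thebibliography}{99}

\bibitem{AC} Y.~Aharonov and A.~Casher, Ground state of a spin-$1/2$ charged
particle in a two-dimensional magnetic field, \emph{Phys. Rev. A} \textbf{19}
(1979), 2461--2462.

\bibitem{BJ} M.~Bonnefont and A.~Joulin, A note on eigenvalues estimates for
one-dimensional diffusion operators, arXiv:1906.02496.

\bibitem{Cr} M.~M. Crum, Associated Sturm--Liouville systems, \emph{Quart. J.
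Math. Oxford (2)} \textbf{6} (1955), 121--127.

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon,
\emph{Schr\"odinger Operators with Application to Quantum Mechanics and Global
Geometry}, Springer, 1987.

\bibitem{De} P.~A. Deift, Applications of a commutation formula, \emph{Duke
Math. J.} \textbf{45} (1978), 267--310.

\bibitem{EKT} P.~Exner, T.~Kalvoda and M.~Tu\v{s}ek, A geometric Iwatsuka type
effect in quantum layers, arXiv:1701.05714.

\bibitem{EK} P.~Exner and H.~Kova\v{r}\'{\i}k, Magnetic strip waveguides,
\emph{J. Phys. A} \textbf{33} (2000), 3297--3311.

\bibitem{Iw83} A.~Iwatsuka, The essential spectrum of two-dimensional
Schr\"odinger operators with perturbed constant magnetic fields, \emph{J. Math.
Kyoto Univ.} \textbf{23} (1983), 475--480.

\bibitem{Iw85} A.~Iwatsuka, Examples of absolutely continuous Schr\"odinger
operators in magnetic fields, \emph{Publ. RIMS Kyoto Univ.} \textbf{21} (1985),
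385--401.

\bibitem{KRT} D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond and M.~Tu\v{s}ek, The magnetic
Laplacian in shrinking tubular neighborhoods of hypersurfaces, \emph{J. Geom.
Anal.} \textbf{25} (2015), 2546--2564.

\bibitem{LS} H.~Leinfelder and C.~G. Simader, Schr\"odinger operators with
singular magnetic vector potentials, \emph{Math. Z.} \textbf{176} (1981), 1--19.

\bibitem{Ma} A.~Maichine, On the spectrum of the Iwatsuka Hamiltonian with equal
asymptotic magnetic field limits, arXiv:2611.29799.

\bibitem{MP} M.~M\u{a}ntoiu and R.~Purice, Some propagation properties of the
Iwatsuka model, \emph{Comm. Math. Phys.} \textbf{188} (1997), 691--708.

\bibitem{RR} N.~Raymond and J.~Royer, Absence of embedded eigenvalues for
translationally invariant magnetic Laplacians, arXiv:1903.02754.

\bibitem{RS2} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics
II}, Academic Press, 1975.

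\bibitem{RS4} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics
IV}, Academic Press, 1978.

\bibitem{Sh} I.~Shigekawa, Spectral properties of Schr\"odinger operators with
magnetic fields for a spin $1/2$ particle, \emph{J. Funct. Anal.} \textbf{101}
(1991), 255--285.

\bibitem{Tu} M.~Tu\v{s}ek, On an extension of the Iwatsuka model, \emph{J. Phys.
A} \textbf{49} (2016), 365205; arXiv:1601.02670.

\bibitem{Ya} D.~Yafaev, On spectral properties of translationally invariant
magnetic Schr\"odinger operators, arXiv:0705.2871.

\end{thebibliography}

\end{document}
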